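\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\ipre}{\mathfrak{i}_{\mathrm{pre}}}
\newcommand{\iinc}{\mathfrak{i}_{\mathrm{inc}}}
\newcommand{\Ipre}{\iota_{\mathrm{pre}}}
\newcommand{\Iinc}{\iota_{\mathrm{inc}}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rank}{rank}
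\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\var}{var}
\newcommand{\varbar}{\overline{\var}}

\title[Angles, the hypersimplex, and the $m=2$ amplituhedron]{Angles, the hypersimplex, and T-duality for the $m=2$ amplituhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
{\L}ukowski, Parisi and Williams proved that T-duality matches the BCFW tilings and dissections of the hypersimplex $\Delta_{k+1,n}$ with those of the amplituhedron $\A_{n,k,2}(Z)$, and conjectured that it matches all tilings and dissections. We give a short proof of both statements. A generic point of the amplituhedron determines $n$ vectors in the plane, and the angles between consecutive vectors are the coordinates of a point of $\Delta_{k+1,n}$. We show that each full-dimensional open Grasstope is the preimage, under this \emph{angle map}, of the interior of the T-dual positroid polytope. The proof consists of a count of sign changes and an induction on bridges. The Bao--He recursion and the Parisi--Sherman-Bennett--Williams theorem on tilings follow as special cases.
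\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The positive Grassmannian is a union of \emph{positroid cells} \cite{Pos}, and one can try to cut up any image of it using the images of these cells. Two such images concern us. The moment map \cite{GGMS} sends $Gr^{\ge0}_{k+1,n}$ onto the \emph{hypersimplex} $\Delta_{k+1,n}$, and sends cells to \emph{positroid polytopes}. The map introduced by Arkani-Hamed and Trnka \cite{AHT} in their work on scattering amplitudes sends $Gr^{\ge0}_{k,n}$ onto the \emph{amplituhedron} $\A_{n,k,2}(Z)$, and sends cells to \emph{Grasstopes}. A decomposition into full-dimensional pieces of this kind is called a \emph{dissection}. It is a \emph{tiling} if each of its cells is mapped injectively.

{\L}ukowski, Parisi and Williams \cite{LPW} discovered that the two problems are related by \emph{T-duality}, a shift $g\mapsto\hat g$ of the permutations that index cells. Their theorem \cite[Theorem 6.5]{LPW} says that T-duality is a bijection between the recursively defined \emph{BCFW} dissections of the two spaces, and likewise for tilings. They conjectured that the same holds for all dissections and tilings \cite[Conjecture 6.9]{LPW}.

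The proof in \cite{LPW} compares two recursions, and its geometric content lies in the theorem of Bao and He \cite{BH} that the amplituhedron recursion produces tilings. That theorem, conjectured in \cite{KWZ}, is proved by a double induction using Marsh--Rietsch parametrizations. Its extension to dissections is stated in \cite{LPW} without a separate proof. Later Parisi, Sherman-Bennett and Williams \cite{PSBW} proved the conjecture for tilings. They classify the tiles by bicolored subdivisions of a polygon, describe each tile by signs of twistor coordinates, and match the sign chambers of the amplituhedron with the simplices of an Eulerian triangulation of the hypersimplex.

In this paper we replace these arguments by a map from one space to the other. Projecting the rows of $Z$ along a generic point $Y$ of the amplituhedron gives vectors $z_1,\dots,z_n$ in a plane. Measured in half-turns, the angles between consecutive vectors lie between $0$ and $1$ and add up to $k+1$. So they form a point $\Theta(Y)$ of $\Delta_{k+1,n}$. Theorem~\ref{thm:angle} says that for every full-dimensional positroid polytope $\Gamma_g$, the T-dual open Grasstope is
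\[
Z^\circ_{\hat g}=\Theta^{-1}(\Gamma^\circ_g).
\]
Dissections therefore pull back to dissections. This proves the whole conjecture (Theorem~\ref{thm:main}), and with it the BCFW theorem of \cite{LPW} and the recursion of \cite{BH} (Theorem~\ref{thm:bcfw}). We know of no earlier proof of the conjecture for dissections.

One inclusion in the displayed formula is a count of sign changes. The other is an induction which rests on one observation: removing a bridge from $\hat g$ turns a single vector $z_j$ towards $z_{j+1}$, and removing the matching bridge from $g$ transfers mass between the same two angles. We use no plabic graphs, no classification of tiles and no chamber decomposition. The results we quote are listed in Section~\ref{sec:app}. They are standard facts about the positive Grassmannian, and none of them involves the amplituhedron or T-duality.

Several ingredients come from earlier work. The planar vectors $z_j$ and their winding number are due to Arkani-Hamed, Thomas and Trnka \cite{AHTT}. The passage to orthogonal complements, and the use of the Gantmacher--Krein theorem there, follow Karp and Williams \cite{KW}. The work closest to ours is \cite{PSBW}, whose matching of chambers with simplices is a discrete version of $\Theta$. Induction on bridges goes back to \cite{ABCGPT,Lam}, and partial sums are the usual coordinates for alcoved polytopes \cite{LP}. Angles also appear together with T-duality, in other settings, in Galashin's work on critical varieties and on origami \cite{Gal1,Gal2}.

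\section{The positive Grassmannian, its two images, and T-duality}

In this section we fix notation and recall the definitions of \cite{LPW}. We index cells by affine permutations, so that the letter $\pi$ is free to denote the number.

\subsection{Positroid cells}
We identify a point of $Gr_{k,n}$ with a $k\times n$ matrix $C=(c_1,\dots,c_n)$ whose rows span it. It lies in $Gr^{\ge0}_{k,n}$ (respectively $Gr^{>0}_{k,n}$) if $C$ can be chosen with all maximal minors $p_B(C)$ nonnegative (respectively positive). Put $c_{j+n}=(-1)^{k-1}c_j$ for $j\in\Z$, and
\[
f_C(j)=\min\{l\ge j : c_j\in\spn(c_{j+1},\dots,c_l)\}.
\]
Then $f=f_C$ is a \emph{bounded affine permutation of type $(k,n)$}: a bijection of $\Z$ with $f(j+n)=f(j)+n$, $j\le f(j)\le j+n$ and $\sum_{j=1}^n(f(j)-j)=kn$. The index $j$ is a \emph{loop} if $f(j)=j$ and a \emph{coloop} if $f(j)=j+n$. The \emph{positroid cell} of $f$ is $S_f=\{C\in Gr_{k,n}^{\ge0}: f_C=f\}$. The sets $B$ with $p_B(C)\ne0$ are the same for all $C\in S_f$, and we call them the \emph{bases} of $f$. The definition of $f_C$ gives, for $C\in S_f$,
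\begin{equation}\label{eq:rank}
\rank(c_a,\dots,c_b)=\#\{j\in[a,b]: f(j)>b\}.
\end{equation}
\emph{Rotation} is the symmetry $C\mapsto(c_2,\dots,c_{n+1})$ of $Gr_{k,n}^{\ge0}$. It permutes the cells.

\subsection{The hypersimplex}
Let $e_B\in\R^n$ be the indicator vector of $B$. The \emph{moment map} is $\mu(D)=\sum_B p_B(D)^2e_B/\sum_Bp_B(D)^2$. It sends $Gr^{\ge0}_{k+1,n}$ onto
\[
\Delta_{k+1,n}=\{x\in[0,1]^n: x_1+\dots+x_n=k+1\}.
\]
For $g$ of type $(k+1,n)$, the \emph{positroid polytope} $\Gamma_g$ is the convex hull of the vectors $e_B$ with $B$ a basis of $g$. Its relative interior $\Gamma_g^\circ$ is the set of convex combinations in which every basis has positive weight. We read the coordinates of $x$ cyclically.

By Fact~\ref{fact:polytope}, $S_g$ is a union of torus orbits, each of which $\mu$ maps homeomorphically onto $\Gamma_g^\circ$. Hence $\mu(S_g)=\Gamma^\circ_g$ and $\dim\Gamma_g\le\dim S_g$. We call $g$ \emph{toric} if the dimensions are equal. In that case the orbits are open in the connected manifold $S_g$, so there is only one. Therefore
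\begin{equation}\label{eq:toric}
\mu\text{ is injective on }S_g\iff g\text{ is toric.}
\end{equation}

\subsection{The amplituhedron}
Let $0\le k\le n-2$, and let $\Mat^{>0}_{n,k+2}$ be the set of $n\times(k+2)$ matrices with positive maximal minors. Such a matrix $Z$ defines a map $\tZ:Gr^{\ge0}_{k,n}\to Gr_{k,k+2}$, $C\mapsto CZ$, whose image is the \emph{amplituhedron} $\A_{n,k,2}(Z)$. The set $Z_f^\circ=\tZ(S_f)$ is an \emph{open Grasstope}, and its closure $Z_f$ is a \emph{Grasstope}.

\begin{definition}
A set $\cC$ of permutations of type $(k+1,n)$ is a \emph{dissection} of $\Delta_{k+1,n}$ if the polytopes $\Gamma_g$, $g\in\cC$, have dimension $n-1$ and cover $\Delta_{k+1,n}$, and the $\Gamma_g^\circ$ are pairwise disjoint. A set $\cC$ of permutations of type $(k,n)$ is a \emph{dissection} of $\A_{n,k,2}(Z)$ if the Grasstopes $Z_f$, $f\in\cC$, have dimension $2k$ and cover $\A_{n,k,2}(Z)$, and the $Z_f^\circ$ are pairwise disjoint. A dissection is a \emph{tiling} if $\mu$, respectively $\tZ$, is injective on each of its cells.
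\end{definition}

\subsection{T-duality}
\begin{definition}
The \emph{T-dual} of a loopless permutation $g$ is $\hat g(j)=g(j-1)$.
\end{definition}

The bounds $j<g(j)\le j+n$ become $j\le\hat g(j)<j+n$. So T-duality is a bijection from loopless permutations of type $(k+1,n)$ to coloopless permutations of type $(k,n)$. It commutes with rotation and preserves the number of inversions, so Fact~\ref{fact:cells} gives
\begin{equation}\label{eq:dim}
\dim S_g-(n-1)=\dim S_{\hat g}-2k.
\end{equation}

\section{Positroid polytopes and spirals}\label{sec:spirals}

In this section we decide when a cell $S_{\hat g}$ contains a subspace orthogonal to a given sequence of planar vectors. The answer depends only on the angles between the vectors. The matrix $Z$ plays no role here, and we allow $0\le k\le n-1$.

\begin{definition}
A \emph{spiral} of type $(k,n)$ is a sequence $z_j=\rho_je^{\ii\pi\theta_j}$, $j\in\Z$, together with the real numbers $\theta_j$, such that
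\[
\rho_{j+n}=\rho_j>0,\qquad \theta_j<\theta_{j+1},\qquad\theta_{j+n}=\theta_j+k+1.
\]
Its \emph{angle vector} $x(z)\in\R^n$ has coordinates $x_j=\theta_{j+1}-\theta_j$. The spiral is \emph{proper} if all $x_j<1$. We also write $z$ for the column vector $(z_1,\dots,z_n)\in\mathbb{C}^n$.
\end{definition}

Every positive vector with sum $k+1$ is the angle vector of a spiral. Since $c_{j+n}z_{j+n}=c_jz_j$, the equation $Cz=0$ is preserved when $C$ and $z$ are rotated together.

\subsection{Inequalities from sign changes}
For $p<q<p+n$, let $C_{[p,q]}$ be the space of vectors in the row span of $C$ that are supported on the cyclic interval $[p,q]$.

\begin{lemma}\label{lem:ineq}
Let $g$ be loopless of type $(k+1,n)$ and let $C\in S_{\hat g}$. Then $\Gamma_g$ is cut out of the hyperplane $\sum x_j=k+1$ by the inequalities
\[
x_p+\dots+x_{q-1}\ge\dim C_{[p,q]}\qquad(p<q<p+n).
\]
\end{lemma}

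\begin{proof}
By \eqref{eq:rank}, the rank of the interval $[q,p+n-1]$ in the positroid of $g$ is
\[
\#\{j\in[q+1,p+n]:\hat g(j)\ge p+n\}=1+\rank(c_{q+1},\dots,c_{p+n-1})=k+1-\dim C_{[p,q]}.
\]
Now subtract the inequalities of Fact~\ref{fact:polytope} from $\sum x_j=k+1$.
\end{proof}

\begin{lemma}\label{lem:signs}
Let $C\in Gr_{k,n}^{\ge0}$, let $z$ be a spiral of type $(k,n)$ with $Cz=0$, and let $p<q<p+n$. Then $\theta_q-\theta_p\ge\dim C_{[p,q]}$. If $z$ is proper and equality holds, then $C$ contains a nonzero vector supported on $\{p,q\}$.
\end{lemma}

\begin{proof}
Rotate so that $p=1$. Regard $V=C_{[1,q]}$ as a subspace of $\R^q$, of dimension $d$. It is totally nonnegative: if $K$ indexes a basis of $\spn(c_{q+1},\dots,c_n)$, then its Pl\"ucker coordinates are the $p_{J\cup K}(C)$, $J\subset[q]$. For every real $\varphi$, the vector $v\in\R^q$ with entries
\[
v_j=\operatorname{Im}(e^{-\ii\pi\varphi}z_j)=\rho_j\sin\pi(\theta_j-\varphi)
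\]
is orthogonal to $V$. Note that $\sin\pi t$ changes sign at most $d-1$ times along any increasing sequence of non-integers $t\in(0,d)$.

If $\theta_q-\theta_1<d$, take $\varphi$ generic and slightly less than $\theta_1$. Then $v$ has no zero entry and at most $d-1$ sign changes, contradicting Fact~\ref{fact:GK}.

Suppose that $\theta_q-\theta_1=d$ and $z$ is proper, so that $q\ge3$. Take $\varphi=\theta_1$. Then $v_1=v_q=0$ and $v_2\ne0$. So $v'=(v_2,\dots,v_{q-1})$ is nonzero and orthogonal to the image $V'$ of $V$ under deletion of the coordinates $1$ and $q$. Any choice of signs for the zero entries of $v'$ is realized by a small perturbation of the increasing sequence $\theta_j-\varphi\in(0,d)$. Hence $\varbar(v')\le d-1$. If $V'$ had dimension $d$ it would be totally nonnegative, again contradicting Fact~\ref{fact:GK}. So the map $V\to V'$ has a nonzero kernel.
\end{proof}

Together the two lemmas show that for every spiral $z$ of type $(k,n)$,
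\begin{equation}\label{eq:nec}
C\in S_{\hat g}\text{ and }Cz=0\quad\Longrightarrow\quad x(z)\in\Gamma_g.
\end{equation}

\subsection{Solutions from bridges}
We now prove a converse. Let $s_j$ be the permutation of $\Z$ that exchanges $l$ and $l+1$ for all $l\equiv j \pmod n$. Let $b_j(t)$ be the column operation that adds $tc_j$ to $c_{j+1}$. We first record the effect of a bridge on a polytope.

\begin{lemma}\label{lem:bridge}
Suppose that $1\le g(0)<g(1)\le n$. Let $g'=gs_0$ and $x\in\Gamma_g^\circ$. Then $x+u(e_n-e_1)\in\Gamma_{g'}^\circ$ for some $u>0$. If $g$ is toric, then so is $g'$, and no other point of the line $x+\R(e_n-e_1)$ lies in $\Gamma_{g'}$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:bridge}, every basis of $g'$ is a basis of $g$, and each remaining basis of $g$ becomes a basis of $g'$ when $1$ is replaced by $n$. There is at least one remaining basis, since $g\neq g'$. Write $x$ as a convex combination of all bases of $g$ with positive weights, and make these replacements. The result is $x+u(e_n-e_1)$ with $u>0$, and it gives positive weight to every basis of $g'$.

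We also see that $\Gamma_g\subset\Gamma_{g'}+\R(e_n-e_1)$. If $g$ is toric, then $\dim\Gamma_{g'}\le\dim S_{g'}=\dim\Gamma_g-1$. So equality holds, and $e_n-e_1$ is not parallel to the affine span of $\Gamma_{g'}$.
\end{proof}

\begin{proposition}\label{prop:exist}
Let $g$ be loopless of type $(k+1,n)$, and let $z$ be a spiral of type $(k,n)$ with $x(z)\in\Gamma_g^\circ$. Then $Cz=0$ for some $C\in S_{\hat g}$. If $g$ is toric, then $C$ is unique.
\end{proposition}

\begin{proof}
We induct on $n+\dim S_g$. The case $k=0$ is trivial, so let $k\ge1$. Put $f=\hat g$ and $x=x(z)$. Since $f(j+n)>f(j)$, we may rotate so that $f(1)<f(2)$. Thus
\[
1\le f(1)=g(0)<g(1)=f(2)\le n+1,
\]
and the outer inequalities are not both equalities, because $f(1)\not\equiv f(2)\pmod n$.

Put $f'=fs_1$ and $g'=gs_0$, so that $f'(j)=g'(j-1)$. When $f(1)>1$, Fact~\ref{fact:bridge} says that $S_f$ consists of the points $C=C'b_1(t)$ with $C'\in S_{f'}$ and $t>0$. For these points,
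\begin{equation}\label{eq:move}
Cz=C'z',\qquad\text{where } z'=(z_1+tz_2,\,z_2,\dots,z_n).
\end{equation}
When $f(2)\le n$, Lemma~\ref{lem:bridge} gives $u>0$ with $x'=x+u(e_n-e_1)\in\Gamma^\circ_{g'}$.

\smallskip\noindent\emph{Case 1: $f(1)>1$ and $f(2)\le n$.}
Here $g'$ is loopless with T-dual $f'$, so $x'_1>0$. Also $1$ is not a coloop of $g$, so $x_1<1$. Thus $0<u<x_1<1$. As $t$ runs from $0$ to $\infty$, the vector $z_1+tz_2$ turns from the direction of $z_1$ to that of $z_2$. So $z'$ is a spiral with angle vector $x+u(t)(e_n-e_1)$, where $t\mapsto u(t)$ is a bijection from $(0,\infty)$ to $(0,x_1)$. Choose $t$ with $u(t)=u$. By induction $C'z'=0$ for some $C'\in S_{f'}$, and then $C=C'b_1(t)$ is a solution.

If $g$ is toric, then \eqref{eq:nec} for $g'$ and Lemma~\ref{lem:bridge} force $u(t)=u$ in every solution. So $t$ is unique, and $C'$ is unique by induction.

\smallskip\noindent\emph{Case 2: $f(1)=1$.}
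Here $1$ is a loop of both $f$ and $g'$. Delete it from both (Fact~\ref{fact:delete}) to get $\bar f$ and $\bar g$. These are T-dual: the only new pair of consecutive indices is $(0,2)$, and $f(2)=g'(0)$. Since $x_1'=0$, the vector $\bar z=(z_2,\dots,z_n)$ is a spiral of type $(k,n-1)$ with angle vector
\[
(x_2,\dots,x_{n-1},x_n+x_1)=(x_2',\dots,x_n')\in\Gamma_{\bar g}^\circ.
\]
The points of $S_f$ are the matrices $C=(0\,|\,\bar C)$ with $\bar C\in S_{\bar f}$, and $Cz=\bar C\bar z$. If $g$ is toric then so are $g'$ and $\bar g$. Both claims follow by induction.

\smallskip\noindent\emph{Case 3: $f(2)=n+1$.}
Here $1$ is a coloop of both $f'$ and $g$. Delete it from both to get $\bar f$ and $\bar g$, which are T-dual because $f'(2)=g(0)$. Since $x_1=1$, the vector $\bar z=(z_2,\dots,z_n)$ is a spiral of type $(k-1,n-1)$ with angle vector $(x_2,\dots,x_n)\in\Gamma^\circ_{\bar g}$. The points of $S_{f'}$ are the block diagonal matrices $C'=(1)\oplus\bar C$ with $\bar C\in S_{\bar f}$. By \eqref{eq:move}, $Cz=0$ if and only if $z_1+tz_2=0$ and $\bar C\bar z=0$. As $x_1=1$, the first equation has the unique solution $t=\rho_1/\rho_2>0$. If $g$ is toric then so is $\bar g$. Both claims follow by induction.
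\end{proof}

\section{The angle map}\label{sec:angle}

In this section we define $\Theta$ and translate Section~\ref{sec:spirals} into a description of Grasstopes. From now on $0\le k\le n-2$. Fix $Z\in\Mat^{>0}_{n,k+2}$, with rows $Z_j$ extended by $Z_{j+n}=(-1)^{k+1}Z_j$.

Given $Y\in Gr_{k,k+2}$, choose $y\in\mathbb{C}^{k+2}$ whose real and imaginary parts are an orthonormal basis of $Y^\perp$, and put $z_j=Z_jy$. The vector $y$ is unique up to conjugation and multiplication by a unit complex number. For $C\in Gr_{k,n}^{\ge0}$ we have
\begin{equation}\label{eq:fiber}
\tZ(C)=Y\iff Cz=0.
\end{equation}
Let $\langle YZ_pZ_q\rangle$ be the determinant of the matrix obtained by appending the rows $Z_p,Z_q$ to $Y$. Expanding in a basis adapted to $Y\oplus Y^\perp$ gives
\begin{equation}\label{eq:twistor}
\operatorname{Im}(\bar z_pz_q)=\varepsilon\langle YZ_pZ_q\rangle,
\end{equation}
where $\varepsilon\ne0$ does not depend on $p$ and $q$. Conjugating $y$ changes the sign of $\varepsilon$. For $p\not\equiv q\pmod n$ the rows $Z_p,Z_q$ are independent, so $\langle YZ_pZ_q\rangle$ vanishes only on a proper subvariety of $Gr_{k,k+2}$.

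\begin{definition}
Let $U(Z)$ be the set of $Y\in Gr_{k,k+2}$ such that, for some choice of $y$, the sequence $z$ is a proper spiral of type $(k,n)$. The \emph{angle map} is
\[
\Theta:U(Z)\to\Delta^\circ_{k+1,n},\qquad\Theta(Y)=x(z).
\]
\end{definition}

Turning $z$ does not change its angles, and the conjugate of a proper spiral is not a proper spiral. So $\Theta$ is well defined. Since $y$ can locally be chosen continuously, $U(Z)$ is open and $\Theta$ is continuous.

\begin{example}
For $k=1$ and $n=4$, the set $U(Z)$ is the inside of the quadrilateral with vertices $Z_1,\dots,Z_4$. In an affine chart, $z_j$ is the vector from $Y$ to $Z_j$, up to positive scalars and a common linear map. The four angles add up to two half-turns, so $\Theta(Y)$ lies in the octahedron $\Delta_{2,4}$. The point $Y$ is inside the triangle $Z_1Z_2Z_3$ exactly when $x_1+x_2>1$. Thus the diagonal $Z_1Z_3$ corresponds to the square $x_1+x_2=1$, which cuts the octahedron into two pyramids.
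\end{example}

The next lemma is the known half of the winding description of \cite{AHTT}; see also \cite{KW}. We include the proof.

\begin{lemma}\label{lem:wind}
If $C\in Gr^{\ge0}_{k,n}$ contains no nonzero vector supported on two cyclically adjacent indices, then $Y=\tZ(C)$ lies in $U(Z)$.
\end{lemma}

\begin{proof}
By the Cauchy--Binet formula, $\langle YZ_jZ_{j+1}\rangle=\sum_Bp_B(C)\langle Z_BZ_jZ_{j+1}\rangle$. For $B$ disjoint from $\{j,j+1\}$ modulo $n$, the last factor is a maximal minor of $Z$; for other $B$ it is zero. By hypothesis some basis of $C$ is disjoint from $\{j,j+1\}$, so the sum is positive. Choose $y$ with $\varepsilon>0$. By \eqref{eq:twistor} we can write $z_j=\rho_je^{\ii\pi\theta_j}$ with $0<\theta_{j+1}-\theta_j<1$ and $\theta_{j+n}=\theta_j+w$, where $w$ is an integer congruent to $k+1$ modulo $2$.

For generic $\varphi$ slightly less than $\theta_1$, the vector $v=\operatorname{Im}(e^{-\ii\pi\varphi}z)\in\R^n$ has no zero entry and exactly $w-1$ sign changes. It is orthogonal to $C$ and lies in the column span of $Z$. So Fact~\ref{fact:GK} gives $k\le w-1\le k+1$, and by parity $w=k+1$.
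\end{proof}

\begin{theorem}[Grasstopes are preimages of positroid polytopes]\label{thm:angle}
Let $g$ be loopless of type $(k+1,n)$. Then $\dim\Gamma_g=n-1$ if and only if $\dim Z_{\hat g}=2k$. When these conditions hold,
\[
Z^\circ_{\hat g}=\Theta^{-1}(\Gamma_g^\circ),
\]
and $\mu$ is injective on $S_g$ if and only if $\tZ$ is injective on $S_{\hat g}$.
\end{theorem}

\begin{proof}
A subspace contains a nonzero vector supported on $\{p,q\}$ exactly when each of its bases meets $\{p,q\}$. So this holds for all points of $S_{\hat g}$ or for none.

Suppose it holds for some $1\le p<q\le n$. Then $Cz=0$ with $C\in S_{\hat g}$ forces $z_p$ and $z_q$ to be dependent over $\R$. By \eqref{eq:fiber} and \eqref{eq:twistor}, $\langle YZ_pZ_q\rangle$ vanishes on $Z_{\hat g}$. Each $x\in\Gamma_g^\circ$ is positive, so it is the angle vector of a spiral, and Proposition~\ref{prop:exist} then shows that $x_p+\dots+x_{q-1}$ is an integer. Hence neither $Z_{\hat g}$ nor $\Gamma_g$ is full-dimensional.

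Suppose instead that it holds for no pair, and let $Y\in Z^\circ_{\hat g}$. By Lemma~\ref{lem:wind}, $Y\in U(Z)$. By Lemma~\ref{lem:signs}, $\Theta(Y)$ satisfies every inequality of Lemma~\ref{lem:ineq} strictly. So $\dim\Gamma_g=n-1$ and $\Theta(Y)\in\Gamma_g^\circ$. Conversely, $\Theta^{-1}(\Gamma_g^\circ)\subset Z^\circ_{\hat g}$ by Proposition~\ref{prop:exist} and \eqref{eq:fiber}. Thus $Z^\circ_{\hat g}=\Theta^{-1}(\Gamma_g^\circ)$. This set is open and nonempty, so it has dimension $2k$.

Finally, if $\mu$ is injective on $S_g$, then $g$ is toric, and $\tZ$ is injective on $S_{\hat g}$ by the uniqueness in Proposition~\ref{prop:exist}. If the semialgebraic map $\tZ$ is injective on $S_{\hat g}$, then $\dim S_{\hat g}=2k$. So $\dim S_g=n-1$ by \eqref{eq:dim}, and $\mu$ is injective on $S_g$ by \eqref{eq:toric}.
\end{proof}

For $g(j)=j+k+1$, both $S_g$ and $S_{\hat g}$ are top cells, and the theorem gives $\tZ(Gr_{k,n}^{>0})=U(Z)$. Taking closures,
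\begin{equation}\label{eq:dense}
\A_{n,k,2}(Z)=\overline{U(Z)}.
\end{equation}
This recovers the winding description of the amplituhedron, conjectured in \cite{AHTT} and proved in \cite{PSBW,BL}.

To carry dissections back to the hypersimplex we let $Z$ vary. The idea of the next proof, which exchanges $k$ and $n-k-2$, is that of parity duality \cite{GL}.

\begin{lemma}\label{lem:onto}
Every $x\in\Delta_{k+1,n}^\circ$ equals $\Theta(Y)$ for some $Z\in\Mat^{>0}_{n,k+2}$ and $Y\in U(Z)$.
\end{lemma}

\begin{proof}
Let $z$ be a spiral with angle vector $x$. Then $z^*_j=(-1)^j\bar z_j=\rho_je^{\ii\pi(j-\theta_j)}$ is a spiral of type $(n-k-2,n)$ with angle vector $(1-x_j)_j\in\Delta^\circ_{n-k-1,n}$. Proposition~\ref{prop:exist}, applied to the top cell, gives $C^*\in Gr^{>0}_{n-k-2,n}$ with $C^*z^*=0$. By Fact~\ref{fact:dual}, the space $W=\{v:((-1)^jv_j)_j\perp C^*\}$ lies in $Gr^{>0}_{k+2,n}$. It contains the independent vectors $\operatorname{Re}z$ and $\operatorname{Im}z$. Choose the sign of the second so that $\operatorname{Re}z,\pm\operatorname{Im}z$ are the first two columns of a matrix $Z\in\Mat^{>0}_{n,k+2}$ with column span $W$. Take $Y=\spn(e_3,\dots,e_{k+2})$ and $y=e_1\pm\ii e_2$. Then $Zy=z$.
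\end{proof}

\section{T-duality for all dissections and tilings}

We can now prove \cite[Conjecture 6.9]{LPW}. For a set $\cC$ of loopless permutations, write $\hat\cC=\{\hat g:g\in\cC\}$.

\begin{theorem}[Dissections and tilings are T-dual]\label{thm:main}
A set $\cC$ of loopless permutations of type $(k+1,n)$ is a dissection of $\Delta_{k+1,n}$ if and only if $\hat\cC$ is a dissection of $\A_{n,k,2}(Z)$ for every $Z\in\Mat^{>0}_{n,k+2}$. In that case, for each $Z$, the set $\cC$ is a tiling of $\Delta_{k+1,n}$ if and only if $\hat\cC$ is a tiling of $\A_{n,k,2}(Z)$.
\end{theorem}

\begin{proof}
Let $\cC$ be a dissection, and fix $Z$. By Theorem~\ref{thm:angle}, the sets $Z_{\hat g}^\circ=\Theta^{-1}(\Gamma_g^\circ)$ are full-dimensional and pairwise disjoint. By \eqref{eq:dense}, the points $Y\in U(Z)$ with $\langle YZ_pZ_q\rangle\neq0$ for all $1\le p<q\le n$ are dense in $\A_{n,k,2}(Z)$. For such a point, no sum $x_p+\dots+x_{q-1}$ of coordinates of $\Theta(Y)$ with $p<q<p+n$ is an integer. So if $\Gamma_g$ contains $\Theta(Y)$, then so does $\Gamma_g^\circ$, by Lemma~\ref{lem:ineq}. Hence $Y\in Z_{\hat g}^\circ$ for some $g\in\cC$, and the finitely many closed sets $Z_{\hat g}$ cover $\A_{n,k,2}(Z)$.

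Conversely, let $\hat\cC$ be a dissection for every $Z$. By Theorem~\ref{thm:angle}, each $\Gamma_g$ is full-dimensional. Write a given $x\in\Delta^\circ_{k+1,n}$ as $\Theta(Y)$, using Lemma~\ref{lem:onto}. The point $Y$ lies in at most one $Z_{\hat g}^\circ$, so $x$ lies in at most one $\Gamma_g^\circ$. By \eqref{eq:dense}, $Y$ lies in the closure of some $Z^\circ_{\hat g}$, so $x\in\Gamma_g$ by continuity. Thus $\cC$ is a dissection.

The statement about tilings is the last part of Theorem~\ref{thm:angle}.
\end{proof}

\begin{remark}\label{rem:all}
The restriction to loopless and coloopless permutations loses nothing. If $j$ is a loop of $g$, then $x_j=0$ on $\Gamma_g$. If $j$ is a coloop of $f$, then $Z_j\in Y$ for all $Y\in Z_f$. So neither occurs in a dissection, and T-duality is a bijection from the dissections of $\Delta_{k+1,n}$ to the sets that dissect $\A_{n,k,2}(Z)$ for every $Z$.
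\end{remark}

\section{The BCFW recursions}

In this section we deduce the theorems of \cite{LPW} and \cite{BH}. We write permutations in one-line notation, with values reduced modulo the number of letters. A member of a dissection of a hypersimplex has no fixed points, and all fixed points on the amplituhedron side are loops. So this notation is unambiguous.

\begin{definition}[{\cite[Section 4]{LPW}}]
For $g=(a_1,\dots,a_{n-1})$ without fixed points, with $a_h=n-1$, put
\begin{align*}
\ipre(g)&=(a_1,\dots,a_{n-2},n,a_{n-1}),\\
\iinc(g)&=(a_1,\dots,a_{h-1},n,a_{h+1},\dots,a_{n-1},n-1).
\end{align*}
For $f=(b_1,\dots,b_{n-1})$, put $\Ipre(f)=(b_1,\dots,b_{n-1},n)$. If $b_l=n-1$ with $l\ne1$, let $\Iinc(f)$ send $1\mapsto n-1$, $l\mapsto n$, $n\mapsto b_1$, and $j\mapsto b_j$ for all other $j$.
\end{definition}

The \emph{BCFW dissections} of the hypersimplex are the sets $\ipre(\cC')\cup\iinc(\cC'')$, where $\cC'$ and $\cC''$ dissect the two smaller hypersimplices below, together with their rotations. Those of the amplituhedron are defined in the same way using $\Ipre$ and $\Iinc$, from sets that dissect the two smaller amplituhedra for every choice of positive matrix. By Remark~\ref{rem:all}, these sets are exactly the T-duals $\hat\cC'$ and $\hat\cC''$. A \emph{BCFW tiling} is a BCFW dissection which is a tiling.

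\begin{theorem}[BCFW dissections and tilings are T-dual]\label{thm:bcfw}
Let $n\ge3$. Let $\cC'$ and $\cC''$ be dissections of $\Delta_{k+1,n-1}$ and $\Delta_{k,n-1}$, where we take $\cC'=\emptyset$ if $k=n-2$ and $\cC''=\emptyset$ if $k=0$. Put $\cC=\ipre(\cC')\cup\iinc(\cC'')$, and let $Z\in\Mat^{>0}_{n,k+2}$. Then:
\begin{enumerate}
\item $\hat\cC=\Ipre(\hat\cC')\cup\Iinc(\hat\cC'')$;
\item $\cC$ is a dissection of $\Delta_{k+1,n}$, and $\hat\cC$ is a dissection of $\A_{n,k,2}(Z)$;
\item $\cC$ is a tiling if and only if $\hat\cC$ is, and this happens exactly when $\cC'$ and $\cC''$ are tilings.
\end{enumerate}
Consequently T-duality is a bijection between the BCFW dissections of $\Delta_{k+1,n}$ and of $\A_{n,k,2}(Z)$, and between their BCFW tilings.
\end{theorem}

\begin{proof}
Part (1) is the computation in \cite{LPW}. We have $\hat g=(a_{n-1},a_1,\dots,a_{n-2})$, with the value $n-1$ in position $h+1$. Hence
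\begin{align*}
\widehat{\ipre(g)}&=(a_{n-1},a_1,\dots,a_{n-2},n)=\Ipre(\hat g),\\
\widehat{\iinc(g)}&=(n-1,a_1,\dots,a_{h-1},n,a_{h+1},\dots,a_{n-1})=\Iinc(\hat g).
\end{align*}

By Theorem~\ref{thm:main}, it suffices to prove (2) and (3) for the hypersimplex. As in \cite{LPW}, we cut it along $x_{n-1}+x_n=1$. The cell of $\ipre(g)$ is obtained from $S_g$ by appending a positive multiple of the last column, so its dimension is $\dim S_g+1$. Its bases are those of $g$, together with the sets obtained from them by replacing $n-1$ with $n$. Splitting the weight of each basis containing $n-1$ in the ratio $x_{n-1}:x_n$, we find
\[
\Gamma_{\ipre(g)}=\{x\in\R^n_{\ge0}:(x_1,\dots,x_{n-2},x_{n-1}+x_n)\in\Gamma_g\}.
\]
So the polytopes of $\ipre(\cC')$ dissect the part of $\Delta_{k+1,n}$ where $x_{n-1}+x_n\le1$.

Next, $\iinc(g)=\ipre(g^{-1})^{-1}$. By Fact~\ref{fact:dual}, inversion preserves the dimensions of cells and acts on polytopes by $x_j\mapsto1-x_j$. So $\iinc$ also raises the dimension of a cell by one, and the polytopes of $\iinc(\cC'')$ dissect the part where $x_{n-1}+x_n\ge1$. If $k=0$ or $k=n-2$, the remaining part is all of $\Delta_{k+1,n}$. This proves (2), and (3) follows from \eqref{eq:toric} and the dimension counts.

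The last sentence follows because T-duality is injective and commutes with rotation, and rotation preserves dissections and tilings of the hypersimplex.
\end{proof}

\section{Appendix. Standard facts about the positive Grassmannian}\label{sec:app}

We collect here the results quoted above.

\begin{fact}[Cells; \cite{Pos,KLS}]\label{fact:cells}
For each $f$ of type $(k,n)$, the set $S_f$ is an open ball of dimension $k(n-k)-\ell(f)$, where
\[
\ell(f)=\#\{(a,b):1\le a\le n,\ a<b,\ f(a)>f(b)\}.
\]
It is determined by its set of bases. The cell of $f(j)=j+k$ is $Gr^{>0}_{k,n}$, which is dense in $Gr_{k,n}^{\ge0}$.
\end{fact}

The next fact is immediate from the definition of $f_C$.

\begin{fact}[Deletion]\label{fact:delete}
Suppose that $1$ is a loop or a coloop of $f$. Let $\bar f$ be the restriction of $f$ to $\Z\setminus(1+n\Z)$, renumbered in order. For a loop, $S_f=\{(0\,|\,\bar C):\bar C\in S_{\bar f}\}$ and $\Gamma_f=\{0\}\times\Gamma_{\bar f}$. For a coloop, $S_f=\{(1)\oplus\bar C:\bar C\in S_{\bar f}\}$ and $\Gamma_f=\{1\}\times\Gamma_{\bar f}$.
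\end{fact}

\begin{fact}[Bridges; {\cite[Section 7]{Lam}}]\label{fact:bridge}
If $j+1\le f(j)<f(j+1)\le j+n$, then $fs_j$ has the same type as $f$, and $(C',t)\mapsto C'b_j(t)$ is a homeomorphism $S_{fs_j}\times\R_{>0}\to S_f$. Reading indices modulo $n$, if $j+1\in B$ and $j\notin B$ then
\[
p_B(C'b_j(t))=p_B(C')+t\,p_{(B\setminus\{j+1\})\cup\{j\}}(C').
\]
The other Pl\"ucker coordinates are unchanged.
\end{fact}

\begin{fact}[Polytopes; \cite{GGMS}, {\cite[Section 4.2]{Ful}}, {\cite[Section 5]{ARW}}]\label{fact:polytope}
Let $g$ have type $(k+1,n)$ and let $D=(d_1,\dots,d_n)\in S_g$. The moment map sends the orbit of $D$ under positive column scalings homeomorphically onto $\Gamma_g^\circ$. The polytope $\Gamma_g$ is cut out of the hyperplane $\sum x_j=k+1$ by the inequalities $x_a+\dots+x_b\le\rank(d_a,\dots,d_b)$, where $[a,b]$ runs over the nonempty proper cyclic intervals.
\end{fact}

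\begin{fact}[Duality; \cite{Pos,ARW}]\label{fact:dual}
The map $V\mapsto\{v:((-1)^jv_j)_j\perp V\}$ is a homeomorphism $Gr^{\ge0}_{k,n}\to Gr_{n-k,n}^{\ge0}$. It replaces each basis by its complement, and it sends the cell of a permutation without fixed points to the cell of the inverse permutation.
\end{fact}

For a real vector $v$, let $\var(v)$ be the number of sign changes when zeros are ignored. Let $\varbar(v)$ be the largest number of sign changes obtainable by assigning signs to the zeros.

\begin{fact}[Gantmacher--Krein \cite{GK}; see {\cite[Section 3]{KW}}]\label{fact:GK}
Let $V\in Gr^{\ge0}_{d,N}$. Every nonzero $v\in V$ has $\var(v)\le d-1$, and every nonzero $v\in V^\perp$ has $\varbar(v)\ge d$.
\end{fact}

\begin{thebibliography}{ABCGPT}

\bibitem[ABCGPT]{ABCGPT} N. Arkani-Hamed, J. Bourjaily, F. Cachazo, A. Goncharov, A. Postnikov and J. Trnka, \emph{Grassmannian geometry of scattering amplitudes}, Cambridge University Press, 2016.

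\bibitem[AHT]{AHT} N. Arkani-Hamed and J. Trnka, The amplituhedron, \emph{J. High Energy Phys.} 2014, no.~10, 030.

\bibitem[AHTT]{AHTT} N. Arkani-Hamed, H. Thomas and J. Trnka, Unwinding the amplituhedron in binary, \emph{J. High Energy Phys.} 2018, no.~1, 016.

\bibitem[ARW]{ARW} F. Ardila, F. Rinc\'on and L. Williams, Positroids and non-crossing partitions, \emph{Trans. Amer. Math. Soc.} 368 (2016), 337--363.

\bibitem[BH]{BH} H. Bao and X. He, The $m=2$ amplituhedron, arXiv:1909.06015.

\bibitem[BL]{BL} X. Blot and J.-R. Li, The amplituhedron crossing and winding numbers, arXiv:2206.03435.

\bibitem[Ful]{Ful} W. Fulton, \emph{Introduction to toric varieties}, Princeton University Press, 1993.

\bibitem[Gal1]{Gal1} P. Galashin, Critical varieties in the Grassmannian, arXiv:2102.13339.

\bibitem[Gal2]{Gal2} P. Galashin, Amplituhedra and origami, I: tree level, arXiv:2410.09574.

\bibitem[GGMS]{GGMS} I. Gelfand, M. Goresky, R. MacPherson and V. Serganova, Combinatorial geometries, convex polyhedra, and Schubert cells, \emph{Adv. Math.} 63 (1987), 301--316.

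\bibitem[GK]{GK} F. Gantmacher and M. Krein, \emph{Oscillation matrices and kernels and small vibrations of mechanical systems}, revised edition, AMS Chelsea, 2002.

\bibitem[GL]{GL} P. Galashin and T. Lam, Parity duality for the amplituhedron, \emph{Compos. Math.} 156 (2020), 2207--2262.

\bibitem[KLS]{KLS} A. Knutson, T. Lam and D. Speyer, Positroid varieties: juggling and geometry, \emph{Compos. Math.} 149 (2013), 1710--1752.

\bibitem[KW]{KW} S. Karp and L. Williams, The $m=1$ amplituhedron and cyclic hyperplane arrangements, \emph{Int. Math. Res. Not.} 2019, no.~5, 1401--1462.

\bibitem[KWZ]{KWZ} S. Karp, L. Williams and Y. Zhang, Decompositions of amplituhedra, \emph{Ann. Inst. Henri Poincar\'e D} 7 (2020), 303--363.

\bibitem[Lam]{Lam} T. Lam, Totally nonnegative Grassmannian and Grassmann polytopes, in \emph{Current developments in mathematics 2014}, International Press, 2016, 51--152.

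\bibitem[LP]{LP} T. Lam and A. Postnikov, Alcoved polytopes, I, \emph{Discrete Comput. Geom.} 38 (2007), 453--478.

\bibitem[LPW]{LPW} T. {\L}ukowski, M. Parisi and L. Williams, The positive tropical Grassmannian, the hypersimplex, and the $m=2$ amplituhedron, \emph{Int. Math. Res. Not.} 2023, no.~19, 16778--16836; arXiv:2002.06164.

\bibitem[Pos]{Pos} A. Postnikov, Total positivity, Grassmannians, and networks, arXiv:math/0609764.

\bibitem[PSBW]{PSBW} M. Parisi, M. Sherman-Bennett and L. Williams, The $m=2$ amplituhedron and the hypersimplex: signs, clusters, tilings, Eulerian numbers, \emph{Commun. Amer. Math. Soc.} 3 (2023), 329--399; arXiv:2104.08254.

\end{thebibliography}

\end{document}
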